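\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\col}{col}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\mathtt{a}}
\newcommand{\gb}{\mathtt{b}}
\newcommand{\gc}{\mathtt{c}}

\title{High-Girth Hypergraph Expanders\\ and Sparse Incomparability for Large Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

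\begin{document}
\maketitle

\begin{abstract}
We construct hypergraph expanders of any fixed uniformity $r$ and girth greater than any fixed $g$, with degree and size polynomial in the inverse of the error. Given $\eta>0$, our deterministic algorithm runs in time $\poly(1/\eta)$ and outputs a family $E$ of $r$-tuples on a set $V$. The family has no cycle of length at most $g$, and for all $f_1,\dots,f_r:V\to[0,1]$,
\[
\Bigl|\E_{e\in E}\prod_{i=1}^r f_i(e_i)-\prod_{i=1}^r\E f_i\Bigr|\le\eta .
\]
This was known for $r=2$, by Ramanujan graphs, and for constant $\eta$, by a theorem of Kun.

As a result, we derandomize the sparse incomparability lemma in time polynomial in both the instance and the size of the template. The reduction also preserves the value of the instance up to an inverse polynomial error.

Finally, we construct $(n,r,s)$-designs with independence number $O(n^{1-\eps})$ for all $r>s\ge2$, where $\eps=2^{-O(r/s)}$. This covers all the pairs $(r,s)$ left open by Chattopadhyay and Goodman and by Liu and Mubayi.
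\end{abstract}

\section{Introduction}

Many arguments in combinatorics and complexity need a structure that looks like a tree near each point but behaves like a complete structure on large sets. A sparse random structure has both properties once a few short cycles are deleted. A reduction that relies on this fact is randomized, so we would like to build such structures deterministically. The two properties are as follows.

\begin{definition}
An \emph{$r$-system} on a finite set $V$ is a finite indexed family $E$ of tuples $e=(e_1,\dots,e_r)\in V^r$. Its \emph{incidence graph} is the bipartite multigraph on $E\sqcup V$ with one \emph{link} $(e,i)$ joining $e$ to $e_i$ for each $e$ and $i$.
\begin{itemize}
\item $E$ has \emph{girth greater than $g$} if its incidence graph has no cycle with at most $2g$ links. Two parallel links count as a cycle.
\item $E$ is \emph{$\eta$-mixing} if for all $f_1,\dots,f_r:V\to[0,1]$,
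\[
\Bigl|\E_{e\in E}\prod_{i=1}^r f_i(e_i)-\prod_{i=1}^r\E f_i\Bigr|\le\eta .
\]
\end{itemize}
\end{definition}

For $g\ge2$, the tuples of a system of girth greater than $g$ are the edges of an $r$-uniform hypergraph with no Berge cycle of length at most $g$. We treat $r$ and $g$ as constants throughout.

Table~\ref{tab} lists the known constructions. The random construction goes back to Erd\H{o}s and Hajnal~\cite{EH66} and needs only $\poly(1/\eta)$ vertices. For $r=2$, the Ramanujan graphs of Lubotzky, Phillips and Sarnak~\cite{LPS88} achieve this explicitly. For $r\ge3$, the usual explicit mixing systems have short cycles. Two walks in an expander can share several vertices, and the polynomial progressions studied by Peluse~\cite{Pel19} contain short cycles because translations commute. The constructive proofs of the Erd\H{o}s--Hajnal theorem in~\cite{Lov68,NR79,AKRWZ16} do give large girth, but they control only the chromatic number, and their size is far from polynomial in it.

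\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Reference & Method & $r$ & Girth & Construction time\\
\hline\hline
\cite{EH66,FV98} & Random choice & any & any & $\poly(1/\eta)$, randomized\\
\hline\hline
\cite{LPS88} & Ramanujan graphs & $2$ & any & $\poly(1/\eta)$\\
\hline
\cite{AKS87,AFWZ95} & Expander walks & any & short cycles & $\poly(1/\eta)$\\
\hline
\cite{Pel19} & Polynomial progressions & any & short cycles & $\poly(1/\eta)$\\
\hline
\cite{Kun13} & Twisted products & any & any & $\eta$ is a constant\\
\hline\hline
Theorem~\ref{thm:main} & Nilpotent coset systems & any & any & $\poly(1/\eta)$\\
\hline
\end{tabular}
\caption{Constructions of $\eta$-mixing $r$-systems.}
\label{tab}
\end{table}

The closest earlier work is due to Kun~\cite{Kun13}. He constructed bounded-degree expanding systems of large girth deterministically, for every $r$. His theorem treats $\eta$ as a constant and gives no polynomial bound in terms of it. This leaves the following question.

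\begin{problem}\label{prob:mix}
For $r\ge3$, can an $\eta$-mixing $r$-system of girth greater than $g$ be constructed deterministically in time $\poly(1/\eta)$?
\end{problem}

\subsection{Our Hypergraph Expanders}

We answer Problem~\ref{prob:mix} positively. A system is \emph{$d$-regular} if each vertex occupies each position in exactly $d$ tuples. The theorem below is a special case of Theorem~\ref{thm:general}, which builds many mixing systems whose union still has large girth.

\begin{theorem}\label{thm:main}
For all $r,g\ge2$ there is a constant $C$ with the following property. Given $0<\eta\le1/2$ and $n\ge\eta^{-C}$, one can construct in deterministic time $\poly(n)$ an $\eta$-mixing $d$-regular $r$-system of girth greater than $g$, with $d\le\eta^{-C}$ and with between $n$ and $16n$ vertices.
\end{theorem}

A polynomial degree is necessary. Greedily, one finds a set of density at least $1/(r^2d)$ that contains no tuple, so $\eta\ge(r^2d)^{-r}$. Our exponent, however, is far from the one given by random choice: the proof gives a constant $C$ that grows like an Ackermann function of $g$.

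\subsection{Sparse Incomparability}

An \emph{instance} $X$ of arity at most $r$ is a set of variables together with a nonempty list of constraints. Each constraint applies a relation symbol to a tuple of at most $r$ variables. A \emph{template} $T$ is a finite domain with a relation for each symbol. We write $\val(X,T)$ for the largest fraction of constraints that an assignment of values in $T$ can satisfy. The girth of $X$ is defined through its incidence graph, as for systems.

The sparse incomparability lemma~\cite{NR89,FV98} replaces $X$ by an instance of large girth that is satisfiable over exactly the same templates of size at most $k$. Feder and Vardi~\cite{FV98} gave a randomized polynomial-time version and asked for a deterministic one. Kun~\cite{Kun13} provided it for every fixed $k$. The randomized argument remains polynomial when $k$ grows with the input, as it does when we compute a chromatic number.

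\begin{problem}\label{prob:sil}
Does the sparse incomparability lemma have a deterministic version that runs in time polynomial in both $|X|$ and $k$?
\end{problem}

We show that it does. Let $\Delta$ be the largest number of constraints of $X$ that contain one variable.

\begin{theorem}\label{thm:sil}
Fix $r,g\ge2$. Given an instance $X$ of arity at most $r$, an integer $k\ge2$ and $0<\eta\le1/2$, one can construct in deterministic time $\poly(|X|,k,1/\eta)$ an instance $X'$ of girth greater than $g$ that maps homomorphically to $X$. The numbers of variables and constraints grow by a factor of $\poly(\Delta k/\eta)$. For every template $T$ with at most $k$ elements:
\begin{enumerate}
\item $X'$ is satisfiable over $T$ if and only if $X$ is.
\item If no constraint of $X$ repeats a variable, then $\val(X,T)\le\val(X',T)\le\val(X,T)+\eta$.
\end{enumerate}
\end{theorem}

Here is a consequence that needs $k$ to be as large as the input.

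\begin{corollary}\label{cor:hard}
Fix $r,g\ge2$. Every graph can be transformed in deterministic polynomial time into an $r$-uniform hypergraph of girth greater than $g$ with the same chromatic number. Hence, for some $\eps>0$, it is NP-hard to approximate the chromatic number of such hypergraphs on $n$ vertices within a factor of $n^{\eps}$.
\end{corollary}

\subsection{Designs}

An \emph{$(n,r,s)$-design} is an $r$-uniform hypergraph on $n$ vertices in which any two edges share fewer than $s$ vertices. R\"odl and \v{S}i\v{n}ajov\'a~\cite{RS94} showed that the least possible independence number of such a design is $n^{1-\frac{s-1}{r-1}+o(1)}$. Their construction is probabilistic.

Chattopadhyay and Goodman~\cite{CG21} needed explicit designs to build extractors, and they achieved independence number $n^{1-\Omega(1)}$ in the range $s>r/2$. Liu and Mubayi~\cite{LM21} achieved this for certain pairs with $s\le r/2$.

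\begin{problem}\label{prob:design}
For every $r>s\ge2$, are there explicit $(n,r,s)$-designs with independence number $O(n^{1-\eps})$ for some $\eps=\eps(r,s)>0$?
\end{problem}

Theorem~\ref{thm:main} already gives a positive answer. A direct argument gives an exponent that is bounded in terms of the ratio $r/s$ alone.

\begin{theorem}\label{thm:design}
For all fixed $r>s\ge2$, one can construct in deterministic time $\poly(n)$ an $(n,r,s)$-design with independence number at most $16r\,n^{1-\eps}$, where $\eps=2^{-O(r/s)}$.
\end{theorem}

This settles Problem~\ref{prob:design}, although it does not reach the optimal value $\eps=\frac{s-1}{r-1}-o(1)$.

\subsection{Techniques}

We compose an outer expander graph with a small inner system. Composition of this general kind appears in the zig-zag product~\cite{RVW02} and in Kun's work~\cite{Kun13}. Two observations make it efficient here.

\begin{enumerate}
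\item The inner system need not be mixing. It is enough that each of its links carries a short label, and that product tests cannot tell these labels from independent random ones. Each label selects a short walk in a Ramanujan graph, and the walks provide the mixing. We place the inner vertices along words of a free group that cannot cancel, so that the composition creates no short cycle.

\item Labels of bounded independence suffice if the inner system has enough symmetry. There are too many product tests for a union bound. Instead we remove the test functions one at a time by the Cauchy--Schwarz inequality, as in~\cite{BNS92,Gow07}.
\end{enumerate}

The difficulty lies in the second step. The usual argument works in a grid and relies on its $4$-cycles. In a system of large girth, each application of Cauchy--Schwarz removes one function but may double all the others, so the process need not end.

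We take the tuples to be the elements of a nilpotent group, and the vertices to be the cosets of $r$ subgroups. The group is a truncation of the algebra used by Magnus~\cite{Mag35}, so the subgroups satisfy no short relation. Nilpotence makes the process end. When one function is removed, the two copies of any other function are closer to each other, in the central series, than that function was to the removed one. This follows the pattern of Bergelson's PET induction~\cite{Ber87}, which Leibman~\cite{Lei98} extended to nilpotent groups. The number of steps does not depend on the size of the field, and this gives a polynomially small error.

\section{Preliminaries}

\paragraph{Notation.} We write $[t]=\{1,\dots,t\}$. Logarithms are in base $2$ unless a base is shown, and averages over finite sets are uniform. A \emph{trail} is a walk that repeats no link. Every nonempty closed trail contains a cycle. We write $\Free$ for the free group on the letters $\ga,\gb,\gc$, and $|w|$ for the length of the reduced form of $w\in\Free$.

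\subsection{Ramanujan Graphs}

We use the graphs of Lubotzky, Phillips and Sarnak of degree $6$.

\begin{theorem}[\cite{LPS88}]\label{thm:lps}
For every sufficiently large prime $p\equiv1\pmod{20}$, one can compute in time $\poly(p)$ a homomorphism $\pi:\Free\to G=\mathrm{PSL}_2(\F_p)$ such that $\pi(w)\ne1$ whenever $0<|w|<2\log_5p$. Moreover, the adjacency operator of the Cayley graph of $G$ with generators $\pi(\ga)^{\pm1},\pi(\gb)^{\pm1},\pi(\gc)^{\pm1}$ has norm at most $2\sqrt5$ on functions of mean zero.
\end{theorem}

We read a string $\sigma\in\zo^{3\ell}$ as $\ell$ symbols from the list $\ga,\ga^{-1},\gb,\gb^{-1},\gc,\gc^{-1},1,1$. Let $\rho(\sigma)\in\Free$ be their product, so that $|\rho(\sigma)|\le\ell$. For $f:G\to[0,1]$, define
\[
P_\ell f(x):=\E_{\sigma\in\zo^{3\ell}}f\bigl(x\,\pi(\rho(\sigma))\bigr).
\]

\begin{lemma}\label{lem:outer}
For every sufficiently large $n$, one can compute in time $\poly(n)$ a group $G$ with $n\le|G|\le16n$ and a homomorphism $\pi:\Free\to G$ such that:
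\begin{enumerate}
\item $\pi(w)\ne1$ whenever $0<|w|\le\frac14\log n$.
\item $\E_x(P_\ell f(x)-\E f)^2\le2^{-\ell/2}$ for all $\ell\ge1$ and all $f:G\to[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the prime number theorem for progressions, there is a prime $p\equiv1\pmod{20}$ between $(4n)^{1/3}$ and $2(4n)^{1/3}$. Apply Theorem~\ref{thm:lps}. The order $p(p^2-1)/2$ of $G$ lies in $[n,16n]$, and $2\log_5p>\frac14\log n$. If $A$ is the adjacency operator, then $P_\ell=((A+2\,\mathrm{Id})/8)^\ell$. The second claim follows because $(2\sqrt5+2)/8<2^{-1/4}$.
\end{proof}

\subsection{Balanced Labels}

\begin{definition}
Let $B$ be an $r$-system on $U$. A \emph{$\nu$-bit labeling} assigns a string $\lambda_i(e)\in\zo^\nu$ to every link $(e,i)$. It is \emph{$\eta$-balanced} if for all $F_1,\dots,F_r:U\times\zo^\nu\to[0,1]$,
\[
\Bigl|\E_{e\in B}\prod_{i=1}^rF_i(e_i,\lambda_i(e))-\E_{e\in B}\prod_{i=1}^r\E_{\sigma\in\zo^\nu}F_i(e_i,\sigma)\Bigr|\le\eta .
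\]
\end{definition}

We write $\lambda(e)\in\zo^{\nu r}$ for the concatenation of the labels of $e$. Balance can be checked one parity at a time.

\begin{lemma}\label{lem:xor}
Suppose that for every nonzero $\omega\in\zo^{\nu r}$ and all $J_1,\dots,J_r:U\to[-1,1]$,
\[
\Bigl|\E_{e\in B}(-1)^{\langle\omega,\lambda(e)\rangle}\prod_{i=1}^rJ_i(e_i)\Bigr|\le2^{-\nu r}\eta .
\]
Then the labeling is $\eta$-balanced.
\end{lemma}

\begin{proof}
Expand $F_i(u,\sigma)=\sum_{\omega_i\in\zo^\nu}\widehat F_i(u,\omega_i)(-1)^{\langle\omega_i,\sigma\rangle}$, where all coefficients lie in $[-1,1]$. Multiply out the first average in the definition. The term with $\omega=(\omega_1,\dots,\omega_r)=0$ is the second average. Each of the other $2^{\nu r}-1$ terms has absolute value at most $2^{-\nu r}\eta$.
\end{proof}

\subsection{Character Sums}

The following case of Weil's bound is needed only for Theorem~\ref{thm:design}. We use the convention $0^{-1}=0$.

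\begin{lemma}[see \cite{MM91}]\label{lem:weil}
Let $K$ be a finite field of characteristic $2$ with trace $\Tr:K\to\F_2$. For every nonzero $a\in K$ and every nonempty $W\subseteq K$,
\[
\Bigl|\E_{\gamma\in K}\prod_{w\in W}(-1)^{\Tr(a(\gamma+w)^{-1})}\Bigr|\le\frac{3|W|}{\sqrt{|K|}} .
\]
\end{lemma}

Indeed, the rational function $\sum_wa/(\gamma+w)$ has exactly $|W|$ poles, all simple. Weil's bound for the sum over the remaining points of $K$ is $(2|W|-2)\sqrt{|K|}+1$, and the poles add at most $|W|$.

\section{Construction of Hypergraph Expanders}

We first reduce the problem to finding a small system of large girth with a balanced labeling. We then construct such a system.

\subsection{Composition}\label{sec:comp}

Let $G$ and $\pi$ come from Lemma~\ref{lem:outer} with parameter $n$. Let $B$ be an $r$-system on $U$ with a $3\ell$-bit labeling, where $|U|\le2^\mu$. Give the vertices $u\in U$ distinct names $\kappa(u)\in\{\ga,\gb\}^\mu$, and put
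\[
\tau:=\ga\,\gb^{2\ell+1},\qquad w_u:=\kappa(u)\,\gc\,\kappa(u)\,\tau,\qquad \Lambda:=4\mu+6\ell+6 .
\]
The \emph{composition} $G\circ B$ is an $r$-system on $G$. It has one tuple for each pair $(x,e)\in G\times B$, and the $i$-th entry of this tuple is
\[
x\cdot\pi\bigl(w_{e_i}\,\rho(\lambda_i(e))\bigr).
\]

The next lemma explains the choice of $w_u$. The long power of $\gb$ is used as in Baumslag's big powers argument~\cite{Bau62}.

\begin{lemma}\label{lem:words}
Let $t\ge1$. For $j\in[t]$, let $u_j,v_j\in U$ and let $z_j\in\Free$ satisfy $|z_j|\le2\ell$. Suppose that for each $j$ we have $z_j\ne1$ or $u_j\ne v_j$, and that $v_j\ne u_{j+1}$ for each $j<t$. Then
\[
\prod_{j=1}^t w_{u_j}z_jw_{v_j}^{-1}\ne1 .
\]
\end{lemma}

\begin{proof}
The product equals
\[
\kappa(u_1)\;\gc A_1\gc^{-1}\;D_1\;\gc A_2\gc^{-1}\cdots D_{t-1}\;\gc A_t\gc^{-1}\;\kappa(v_t)^{-1},
\]
where $A_j=\kappa(u_j)\tau z_j\tau^{-1}\kappa(v_j)^{-1}$ and $D_j=\kappa(v_j)^{-1}\kappa(u_{j+1})$. We show that each $A_j$ and each $D_j$ reduces to a nonempty word that neither begins nor ends with $\gc^{\pm1}$. Then none of the displayed letters $\gc^{\pm1}$ cancels, and the lemma follows.

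The word $D_j$ is a nontrivial word in $\ga$ and $\gb$, because $v_j\ne u_{j+1}$. The same holds for $A_j$ if $z_j=1$.

Suppose that $z_j\ne1$. If $z_j=\gb^i$, then $\tau z_j\tau^{-1}=\ga\gb^i\ga^{-1}$. Otherwise, write $z_j=\gb^iz'\gb^{i'}$ in reduced form, where $z'$ is nonempty and neither begins nor ends with $\gb^{\pm1}$. Since $|i|,|i'|\le2\ell$, the word
\[
\tau z_j\tau^{-1}=\ga\,\gb^{2\ell+1+i}\,z'\,\gb^{i'-2\ell-1}\,\ga^{-1}
\]
is reduced. In both cases the reduced form begins with $\ga$ and ends with $\ga^{-1}$. The names contain no inverse letters, so nothing else cancels in $A_j$.
\end{proof}

A \emph{meeting} is an ordered pair of distinct links $((x,e),i)$ and $((x',e'),i')$ of $G\circ B$ that end at the same vertex. Its \emph{word} is
\[
y:=w_{e_i}\,z\,w_{e'_{i'}}^{-1},\qquad\text{where } z:=\rho(\lambda_i(e))\,\rho(\lambda_{i'}(e'))^{-1}.
\]
We have $\pi(y)=x^{-1}x'$, $|z|\le2\ell$ and $|y|\le\Lambda$. The meeting is \emph{internal} if $z=1$ and $e_i=e'_{i'}$, and \emph{external} otherwise. An internal meeting has $y=1$ and hence $x=x'$.

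\begin{lemma}[Girth]\label{lem:girth}
Let $g\ge1$ and $\log n\ge4g\Lambda$. If $B$ has girth greater than $g$, then so does $G\circ B$.
\end{lemma}

\begin{proof}
Suppose that a cycle passes through the distinct tuples $(x_1,e^1),\dots,(x_m,e^m)$, where $m\le g$. It enters and leaves each tuple by two different links. For $j\in[m]$, the link leaving tuple $j$ and the link entering tuple $j+1$ form a meeting, with indices taken modulo $m$. Write its word as $y_j=w_{u_j}z_jw_{v_j}^{-1}$, so that $u_j$ is an entry of $e^j$ and $v_j$ is an entry of $e^{j+1}$.

The product $y_1\cdots y_m$ lies in the kernel of $\pi$ and has length at most $g\Lambda$. By Lemma~\ref{lem:outer}, it equals $1$ in $\Free$.

Suppose first that all the meetings are internal. Then all the $x_j$ are equal, so the $e^j$ are distinct. The corresponding links of $B$ form a closed trail with $2m$ links, which contradicts the girth of $B$.

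So there is an external meeting. Let $j<j'$ be indices of external meetings with only internal ones between them. Then $x_{j+1}=\dots=x_{j'}$, so $e^{j+1},\dots,e^{j'}$ are distinct. Their links form a nonempty trail in $B$ from $v_j$ to $u_{j'}$ with at most $2g$ links. This trail cannot be closed, so $v_j\ne u_{j'}$. Now delete the internal factors from $y_1\cdots y_m$, all of which equal $1$. The remaining product satisfies the hypotheses of Lemma~\ref{lem:words}, so it is not $1$. This is a contradiction.
\end{proof}

\begin{lemma}[Mixing]\label{lem:mix}
Let $B'$ be a subfamily of $B$ on which the labeling is $\eta$-balanced, and let $G\circ B'$ be the corresponding subfamily of $G\circ B$. For all $f_1,\dots,f_r:G\to[0,1]$,
\begin{equation}\label{eq:smooth}
\Bigl|\E_{v\in G\circ B'}\prod_{i=1}^rf_i(v_i)-\E_{e\in B'}\E_{x\in G}\prod_{i=1}^rP_\ell f_i\bigl(x\,\pi(w_{e_i})\bigr)\Bigr|\le\eta .
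\end{equation}
In particular, $G\circ B'$ is $(\eta+r2^{-\ell/4})$-mixing.
\end{lemma}

\begin{proof}
For each fixed $x$, apply the definition of balance to $F_i(u,\sigma)=f_i(x\,\pi(w_u\rho(\sigma)))$. Averaging over $x$ gives~\eqref{eq:smooth}.

For each fixed $e$ and $i$, the point $x\,\pi(w_{e_i})$ is uniform in $G$. All factors lie in $[0,1]$. So replacing the $i$-th factor of the second product by $\E f_i$ changes the average by at most $\E_x|P_\ell f_i(x)-\E f_i|\le2^{-\ell/4}$. We do this for each $i$ in turn.
\end{proof}

\subsection{Removing the Test Functions}

Let a finite group $\Gamma$ act on a finite set $\Omega$. We keep track of repeated Cauchy--Schwarz steps with a game on subsets $Y\subseteq\Omega$. In one \emph{move}, the player picks $y\in Y$, and an opponent picks $h\in\Stab(y)$. The position then becomes
\[
Y^\circ\cup hY^\circ,\qquad\text{where } Y^\circ:=\{x\in Y:\Stab(y)\not\subseteq\Stab(x)\}.
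\]
The new position does not contain $y$, because $y\notin Y^\circ$ and $hy=y$. We call $Y$ \emph{$t$-clearable} if the player can force the empty position in at most $t$ moves.

\begin{lemma}\label{lem:cs}
Let $Y_0\subseteq\Omega$ be $t$-clearable and let $L=2^{t+1}$. Suppose that every stabilizer has at least $Q\ge L^2$ elements. Let $\phi:\Gamma\to\{\pm1\}$ be a random function such that
\begin{equation}\label{eq:hyp}
\E_\phi\Bigl|\E_{\gamma\in\Gamma}\prod_{w\in W}\phi(\gamma w)\Bigr|\le\frac{L}{\sqrt Q}\qquad\text{for all } W\subseteq\Gamma \text{ with } 1\le|W|\le2^t .
\end{equation}
Then
\[
\E_\phi\;\max_{(F_y)}\Bigl|\E_{\gamma\in\Gamma}\phi(\gamma)\prod_{y\in Y_0}F_y(\gamma y)\Bigr|\le2\,(L^2/Q)^{1/L},
\]
where the maximum is over all functions $F_y:\Omega\to[-1,1]$.
\end{lemma}

\begin{proof}
Put $\theta=L^2/Q\le1$. For $W\subseteq\Gamma$ and $Y\subseteq\Omega$, define
\[
\bias(W,Y):=\E_\phi\;\max_{(F_y)}\Bigl|\E_\gamma\prod_{w\in W}\phi(\gamma w)\prod_{y\in Y}F_y(\gamma y)\Bigr| .
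\]
We prove by induction on $j\in\{0,\dots,t\}$ that
\[
\bias(W,Y)\le2\theta^{1/2^{j+1}}\qquad\text{if $Y$ is $j$-clearable and } 1\le|W|\le2^{t-j}.
\]
The lemma is the case $j=t$ and $W=\{1\}$. If $Y$ is empty, then~\eqref{eq:hyp} gives $\bias(W,Y)\le\theta^{1/2}$, which is enough. This covers $j=0$.

Otherwise, let $y$ be the first choice of a winning strategy, and let $H=\Stab(y)$. Fix $\phi$ and the functions $F_x$, and put
\[
\Psi(\gamma):=\prod_{w\in W}\phi(\gamma w)\prod_{x\in Y^\circ}F_x(\gamma x),\qquad
\Phi(\gamma):=\prod_{x\in Y\setminus Y^\circ}F_x(\gamma x).
\]
We have $|\Phi|\le1$ and $\Phi(\gamma h)=\Phi(\gamma)$ for all $h\in H$. By Cauchy--Schwarz,
\[
\Bigl(\E_\gamma\Phi(\gamma)\Psi(\gamma)\Bigr)^2
=\Bigl(\E_\gamma\Phi(\gamma)\E_{h\in H}\Psi(\gamma h)\Bigr)^2
\le\E_\gamma\Bigl(\E_{h\in H}\Psi(\gamma h)\Bigr)^2
=\E_{h\in H}\E_\gamma\Psi(\gamma)\Psi(\gamma h).
\]
At most $|W|^2$ elements $h$ satisfy $W\cap hW\ne\emptyset$, and they contribute at most $|W|^2/Q\le\theta$. For every other $h$, the average $\E_\gamma\Psi(\gamma)\Psi(\gamma h)$ has the form that appears in the definition of
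\[
\bias(W\cup hW,\;Y^\circ\cup hY^\circ).
\]
Here we multiply two functions together if they belong to the same point of $\Omega$. The set $Y^\circ\cup hY^\circ$ is $(j-1)$-clearable, and $|W\cup hW|\le2^{t-j+1}$.

Now maximize over the functions and average over $\phi$. Jensen's inequality and the induction hypothesis give
\[
\bias(W,Y)^2\le\theta+2\theta^{1/2^j}\le3\theta^{1/2^j}.
\]
Taking square roots completes the induction.
\end{proof}

In a nilpotent group the player wins in a bounded number of moves.

\begin{lemma}\label{lem:game}
For all $c,m\ge1$ there is an integer $t(c,m)$ with the following property. Suppose that $\Gamma=\Gamma_1\supseteq\dots\supseteq\Gamma_{c+1}=\{1\}$ are subgroups, and that $hah^{-1}a^{-1}\in\Gamma_{j+1}$ for all $j\in[c]$, $h\in\Gamma$ and $a\in\Gamma_j$. Then every $Y\subseteq\Omega$ with $|Y|\le m$ is $t(c,m)$-clearable.
\end{lemma}

\begin{proof}
For $1\le j\le c+1$, a \emph{class of level $j$} is an orbit of $\Gamma_j$. The only class of level $0$ is $\Omega$. Each class $O$ of level $j\le c$ is partitioned into classes of level $j+1$, which we call its \emph{parts}.

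We claim that if $y\in O$ and $hy=y$, then $h$ maps each part of $O$ onto itself. For $j=0$, this holds because the parts are orbits of $\Gamma$. For $j\ge1$, write $x\in O$ as $x=ay$ with $a\in\Gamma_j$. Then
\[
hx=hah^{-1}y=(hah^{-1}a^{-1})\,x\in\Gamma_{j+1}x ,
\]
which proves the claim. It follows that a move at a point of $O$ at most doubles $|Y\cap O|$, and that it adds no point to a part of $O$ that is disjoint from $Y$.

By downward induction on $j$, we define numbers $t_j(m)$ with the following property. If $O$ has level $j$ and $|Y\cap O|\le m$, then the player can make the position disjoint from $O$ with at most $t_j(m)$ moves, all at points of $O$.

A class of level $c+1$ is a single point, so we take $t_{c+1}(m)=1$. For $j\le c$, the position meets at most $m$ parts of $O$. The player empties these parts one after another, using the strategy for level $j+1$. By the claim, a part that is empty stays empty. The first $i$ parts are emptied within $N_i$ moves, where
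\[
N_0=0,\qquad N_i=N_{i-1}+t_{j+1}\bigl(2^{N_{i-1}}m\bigr).
\]
We take $t_j(m)=N_m$, and finally $t(c,m)=t_0(m)$. These numbers do not depend on $\Gamma$ or $\Omega$.
\end{proof}

\subsection{The Inner System}

\begin{lemma}\label{lem:inner}
For all $r,g\ge2$ there is a constant $C_0$ with the following property. Given $\nu\ge1$ and $0<\eta\le1/2$, one can construct in time $\poly(2^\nu/\eta)$ an $r$-system $B$ of girth greater than $g$ on a set $U$, together with an $\eta$-balanced $\nu$-bit labeling, where $|U|\le|B|\le(2^\nu/\eta)^{C_0}$.
\end{lemma}

\begin{proof}
Let $t=t(g,r)$ come from Lemma~\ref{lem:game}, and let $L=2^{t+1}$. Let $q$ be the least power of $2$ with
\[
q\ge L^2\,(2^{\nu r+1}/\eta)^L .
\]

\paragraph{The group.} Take the algebra of polynomials over $\F_q$ in noncommuting variables $X_1,\dots,X_r$. Factor out the ideal generated by the squares $X_i^2$ and by all words of length $g+1$. The quotient has a basis consisting of the words of length at most $g$ in which adjacent letters differ. Let $I$ be the span of the nonempty basis words. Its dimension $D$ depends only on $r$ and $g$.

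Put $\Gamma_j=1+I^j$ and $\Gamma=\Gamma_1$. These are groups because $I^{g+1}=0$, and $\Gamma_{g+1}=\{1\}$. If $h\in\Gamma$ and $a\in\Gamma_j$, then $hah^{-1}\equiv a\pmod{I^{j+1}}$. So the hypothesis of Lemma~\ref{lem:game} holds with $c=g$.

Since $X_i^2=0$, the set $H_i=\{1+\alpha X_i:\alpha\in\F_q\}$ is a subgroup of order $q$. Let $\Omega$ be the disjoint union of the coset spaces $\Gamma/H_i$, with $\Gamma$ acting on the left. Every stabilizer has order $q$. The set $Y_0=\{H_1,\dots,H_r\}\subseteq\Omega$ is $t$-clearable.

\paragraph{The system and its labels.} Identify both $\Gamma$ and the field $\F_{q^D}$ with the strings of $D\log q$ bits. Let $\Xi$ be the set of polynomials of degree less than $L$ over this field. For a uniform $\xi\in\Xi$, the values $\xi(\gamma)$ are uniform and $L$-wise independent.

Let $U=\Xi\times\Omega$. For every $(\xi,\gamma)\in\Xi\times\Gamma$, the system $B$ has the tuple
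\[
e=\bigl((\xi,\gamma H_1),\dots,(\xi,\gamma H_r)\bigr),
\]
and $\lambda(e)$ consists of the first $\nu r$ bits of $\xi(\gamma)$. We have $|B|=q^{D(L+1)}$ and $|U|=r|B|/q\le|B|$. Since $D$ and $L$ are constants, the bounds on size and time follow.

\paragraph{Girth.} The entries of a tuple lie in different coset spaces, so there are no parallel links. Any other cycle has a single value of $\xi$ and passes through distinct elements $\gamma_1,\dots,\gamma_m$, where $m\ge2$. With indices modulo $m$, we have $\gamma_j^{-1}\gamma_{j+1}=1+\alpha_jX_{i_j}$ for some $\alpha_j\ne0$. The cycle uses two different positions at each tuple, so $i_j\ne i_{j+1}$. Multiplying around the cycle gives
\[
(1+\alpha_1X_{i_1})\cdots(1+\alpha_mX_{i_m})=1 .
\]
If $m\le g$, then $X_{i_1}\cdots X_{i_m}$ is a basis word, and its coefficient on the left is $\alpha_1\cdots\alpha_m\ne0$. Hence $m>g$.

\paragraph{Balance.} Fix a nonzero $\omega\in\zo^{\nu r}$. For a uniform $\xi$, let $\phi(\gamma)=(-1)^{\langle\omega,\lambda(e)\rangle}$, where $e$ is the tuple indexed by $(\xi,\gamma)$. These signs are uniform and $L$-wise independent. If $1\le|W|\le L/2$, then
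\[
\E_\phi\Bigl(\E_\gamma\prod_{w\in W}\phi(\gamma w)\Bigr)^2=\Pr_{\gamma,\gamma'}[\gamma W=\gamma'W]\le\frac{|W|}{|\Gamma|}\le\frac{L^2}{q}.
\]
So~\eqref{eq:hyp} holds with $Q=q$. For all $J_1,\dots,J_r:U\to[-1,1]$, Lemma~\ref{lem:cs} gives
\[
\Bigl|\E_\xi\E_\gamma\phi(\gamma)\prod_{i=1}^rJ_i(\xi,\gamma H_i)\Bigr|\le2\,(L^2/q)^{1/L}\le2^{-\nu r}\eta .
\]
The functions may depend on $\xi$, because the maximum in Lemma~\ref{lem:cs} is inside the expectation. By Lemma~\ref{lem:xor}, the labeling is $\eta$-balanced.
\end{proof}

We can now prove our main result on mixing systems. Theorem~\ref{thm:main} is the case $M=1$.

\begin{theorem}\label{thm:general}
For all $r,g\ge2$ there is a constant $C$ with the following property. Given $M\ge1$, $0<\eta\le1/2$ and $n\ge(M/\eta)^C$, one can construct in deterministic time $\poly(n)$ a set $V$ with $n\le|V|\le16n$ and $r$-systems $E_1,\dots,E_M$ on $V$ such that:
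\begin{enumerate}
\item Each $E_j$ is $\eta$-mixing and $d$-regular, for a common $d\le\eta^{-C}$.
\item The disjoint union of $E_1,\dots,E_M$, as a system on $V$, has girth greater than $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell=\lceil4\log(2r/\eta)\rceil$. Apply Lemma~\ref{lem:inner} with $\nu=3\ell$ and error $\eta/2$. This gives a labeled system with $d=\eta^{-O(1)}$ tuples and at most $d$ vertices. Let $B$ consist of $M$ vertex-disjoint copies $B_1,\dots,B_M$ of it.

We may take $\mu=\lceil\log(Md)\rceil$ in Section~\ref{sec:comp}, so that $\Lambda=O(\log(M/\eta))$. If $C$ is large enough, then $d\le\eta^{-C}$, Lemma~\ref{lem:outer} applies, and $\log n\ge4g\Lambda$. Put $V=G$ and $E_j=G\circ B_j$.

For fixed $e$ and $i$, the $i$-th entry of the tuple $(x,e)$ runs through $G$ once as $x$ does. So $E_j$ is $d$-regular. It is $\eta$-mixing by Lemma~\ref{lem:mix}, since $r2^{-\ell/4}\le\eta/2$. The union of the $E_j$ is $G\circ B$, which has girth greater than $g$ by Lemma~\ref{lem:girth}.
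\end{proof}

\section{Applications to Constraint Satisfaction and Designs}

\subsection{Application to Sparse Incomparability}

We replace each variable by a copy of $V$ and each constraint by a mixing system.

\begin{proof}[Proof of Theorem~\ref{thm:sil}]
Call two constraints of $X$ adjacent if they share a variable. At most $M:=(r\Delta)^g$ constraints lie within $g$ steps of a given one, including itself. So we can greedily assign each constraint $c$ a color $\col(c)\in[M]$ such that distinct constraints within $g$ steps have different colors.

Apply Theorem~\ref{thm:general} with this $M$, with error $\eta'=\eta k^{-r}$, and with the least allowed $n$. The variables of $X'$ are the pairs $(x,v)$, where $x$ is a variable of $X$ and $v\in V$. For every constraint $c=R(x_1,\dots,x_a)$ of $X$ and every $e\in E_{\col(c)}$, we include the constraint
\[
(c,e):\qquad R\bigl((x_1,e_1),\dots,(x_a,e_a)\bigr).
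\]
The bounds on size and time follow from Theorem~\ref{thm:general}. The projection $(x,v)\mapsto x$ is a homomorphism, and every constraint of $X$ has exactly $d|V|$ copies. Hence $\val(X',T)\ge\val(X,T)$ for every template $T$.

\paragraph{Girth.} Suppose that a cycle of $X'$ passes through $(c_1,e^1),\dots,(c_m,e^m)$, where $m\le g$. The constraints $c_j$ lie within $g$ steps of one another, so two of them have the same color only if they are equal. The pairs $(\col(c_j),e^j)$ are therefore distinct members of the disjoint union of $E_1,\dots,E_M$. Under the projection $(x,v)\mapsto v$, the cycle becomes a closed trail with $2m$ links in this union. This contradicts its girth.

\paragraph{Satisfiability.} Let $\psi$ assign values in $T$ to the variables of $X'$, where $|T|\le k$. Let $p_x(b)$ be the fraction of $v\in V$ with $\psi(x,v)=b$. Consider a constraint $c=R(x_1,\dots,x_a)$ and values $b_1,\dots,b_a$. Apply the mixing property to indicator functions, taking $f_i=1$ for $i>a$. This gives
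\begin{equation}\label{eq:pattern}
\Bigl|\Pr_{e\in E_{\col(c)}}\bigl[\psi(x_i,e_i)=b_i\text{ for all }i\in[a]\bigr]-\prod_{i=1}^ap_{x_i}(b_i)\Bigr|\le\eta' .
\end{equation}
Suppose that $\psi$ satisfies $X'$. Give each $x$ a value $b_x$ with $p_x(b_x)\ge1/k$. For these values, the product in~\eqref{eq:pattern} is at least $k^{-r}>\eta'$. So some copy of $c$ receives the values $(b_{x_1},\dots,b_{x_a})$, and they satisfy $R$. Thus $X$ is satisfiable.

\paragraph{Value.} Suppose that no constraint repeats a variable, and let $\psi$ be arbitrary. Draw the value of each variable $x$ independently from $p_x$. Sum~\eqref{eq:pattern} over the at most $k^r$ tuples in $R$. The probability that $c$ is satisfied is then within $k^r\eta'=\eta$ of the fraction of its copies that $\psi$ satisfies. Averaging over $c$ gives $\val(X,T)\ge\val(X',T)-\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
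Let $H$ be a graph on $N$ vertices. We may assume that it has an edge. For each edge $uv$, take the $r$-ary constraint $R(u,v,\dots,v)$. Let $T_j$ be the template on $[j]$ in which $R$ consists of the nonconstant tuples. The instance is satisfiable over $T_j$ exactly when $\chi(H)\le j$.

Apply Theorem~\ref{thm:sil} with $k=N$ and $\eta=1/2$. The result is an $r$-uniform hypergraph of girth greater than $g$ on $n\le N^{C'}$ vertices, for a constant $C'$. For each $j\le N$, it is $j$-colorable exactly when $H$ is. So its chromatic number is $\chi(H)$. Zuckerman~\cite{Zuc07} proved that it is NP-hard to approximate $\chi(H)$ within $N^{1-\beta}$, for every $\beta>0$. We may therefore take $\eps=1/(2C')$.
\end{proof}

\subsection{Application to Designs}

A design may have short cycles, so we can use an abelian inner system, for which the game is much shorter. We first check that composition preserves small intersections.

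\begin{lemma}\label{lem:intersect}
In the setting of Section~\ref{sec:comp}, let $s\ge2$ and $\log n\ge8\Lambda$. Suppose that each tuple of $B$ has distinct entries, and that any two tuples of $B$ share fewer than $s$ vertices. Then $G\circ B$ has the same two properties.
\end{lemma}

\begin{proof}
The first property is Lemma~\ref{lem:girth} with $g=1$. Suppose that distinct tuples $(x,e)$ and $(x',e')$ share at least two vertices, and choose any two of them. The two meetings have words $y_1=w_{u_1}z_1w_{v_1}^{-1}$ and $y_2=w_{u_2}z_2w_{v_2}^{-1}$. Here $v_1\ne v_2$, since they occupy different positions of $e'$. Both words map to $x^{-1}x'$, so Lemma~\ref{lem:outer} gives
\[
\bigl(w_{u_1}z_1w_{v_1}^{-1}\bigr)\bigl(w_{v_2}z_2^{-1}w_{u_2}^{-1}\bigr)=1 .
\]
If one or both meetings were external, this would contradict Lemma~\ref{lem:words} with $t=1$ or $t=2$.

So every shared vertex comes from an internal meeting. Then $x=x'$ and $e\ne e'$, and the shared vertices correspond to distinct common vertices of $e$ and $e'$. There are fewer than $s$ of these.
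\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
Let $\eps=2^{-C_1r/s}$ for a large absolute constant $C_1$, and let $\delta=rn^{-\eps}$. If $\delta\ge1/16$, the empty hypergraph suffices. Otherwise $n\ge2^{1/\eps}$, so Lemma~\ref{lem:outer} applies. Set
\[
\ell=\lceil2\log(8r/\delta^2)\rceil,\qquad \nu=3\ell,\qquad \eta=\tfrac14(\delta/2)^r,\qquad
t=\Bigl\lceil\frac{r}{\lfloor s/2\rfloor}\Bigr\rceil\le\frac{4r}{s},\qquad L=2^{t+1}.
\]
Let $q\ge r$ be the least power of $2$ such that $Q:=q^{s/2}$ is at least $L^2(2^{\nu r+1}/\eta)^L$. Then
\[
\log q=O\bigl(L\cdot(r/s)\cdot\log(r/\delta)\bigr)=2^{O(r/s)}\,\eps\log n ,
\]
where the implied constants are absolute.

\paragraph{The inner system.} Fix distinct $\alpha_1,\dots,\alpha_r\in\F_q$. Let $\Gamma$ be the additive group of polynomials of degree less than $s$ over $\F_q$. Let $U=[r]\times\F_q$. For each $\gamma\in\Gamma$, the system $B$ has a tuple whose $i$-th entry is $(i,\gamma(\alpha_i))$. Any two of these tuples share fewer than $s$ vertices.

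Identify $\Gamma$ with the additive group of the field $K=\F_{q^s}$. Label the tuple of $\gamma$ with the first $\nu r$ coordinates of $\gamma^{-1}\in K$ in a basis over $\F_2$.

\paragraph{Balance.} Partition $[r]$ into $t$ blocks of size at most $\lfloor s/2\rfloor$. Let $H_j$ consist of the polynomials that vanish at $\alpha_i$ for every $i$ in block $j$, so that $|H_j|\ge Q$. A product of functions of the entries in block $j$ depends only on the coset $\gamma+H_j$.

Let $\Omega$ be the disjoint union of the spaces $\Gamma/H_j$, and let $Y_0=\{H_1,\dots,H_t\}$. All points of $\Gamma/H_j$ have the same stabilizer. One move therefore empties this orbit, and later moves do not refill it. So $Y_0$ is $t$-clearable.

Every nonzero parity of the labels has the form $\phi(\gamma)=(-1)^{\Tr(a\gamma^{-1})}$ with $a\ne0$. By Lemma~\ref{lem:weil}, the left side of~\eqref{eq:hyp} for this fixed $\phi$ is at most $3|W|/Q\le L/\sqrt Q$. Since $2(L^2/Q)^{1/L}\le2^{-\nu r}\eta$, Lemmas~\ref{lem:cs} and~\ref{lem:xor} show that the labeling is $\eta$-balanced.

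\paragraph{The design.} Take $\mu=\lceil\log(rq)\rceil$. Then $\Lambda=2^{O(r/s)}\eps\log n$, which is at most $\frac18\log n$ when $C_1$ is large. By Lemma~\ref{lem:intersect}, $G\circ B$ is a $(|G|,r,s)$-design. It has $|G|q^s=\poly(n)$ edges, and they can be listed in polynomial time.

Let $f$ be the indicator of a set $A\subseteq G$ of density at least $\delta$. By Lemma~\ref{lem:outer} and Chebyshev's inequality,
\[
\Pr_x\bigl[P_\ell f(x)<\delta/2\bigr]\le\frac{4\cdot2^{-\ell/2}}{\delta^2}\le\frac1{2r}.
\]
So for each $e\in B$, all $r$ values $P_\ell f(x\,\pi(w_{e_i}))$ are at least $\delta/2$ for at least half of the $x\in G$. By~\eqref{eq:smooth}, the fraction of edges inside $A$ is at least $\frac12(\delta/2)^r-\eta>0$.

Every independent set thus has fewer than $\delta|G|\le16r\,n^{1-\eps}$ vertices. The subhypergraph induced on any $n$ vertices is the required design.
\end{proof}

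\section{Open Problems}

Several quantitative questions remain.
\begin{itemize}
\item Can the exponent $C$ in Theorem~\ref{thm:main} be made linear in $g$, as it is for random systems?
\item For $r\ge3$ and constant $\eta$, are there explicit $\eta$-mixing systems of bounded degree and girth $\Omega(\log n)$? Our argument needs the degree to grow with the girth.
\item Can the degree be reduced to $O(1/\eta^2)$ while the construction time stays polynomial in $1/\eta$?
\item Are there explicit $(n,r,s)$-designs with independence number $n^{1-\Omega(s/r)}$ for all $r>s\ge2$?
\end{itemize}

\end{document}
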